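\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}^2}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shW}{\mathcal{W}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title[Lefschetz Properties without Semistability]
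{Syzygy Bundles on $\PP^2$ and Lefschetz Properties without Semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=K[X,Y,Z]/(f_1,\ldots,f_n)$ be a graded Artinian algebra. Brenner
and Kaid characterized the Weak Lefschetz property of $A$ when the syzygy
bundle of $f_1,\ldots,f_n$ is semistable. We remove this hypothesis: in
any characteristic, $A$ has the Weak Lefschetz property if and only if the
Harder-Narasimhan filtration consists of a generically balanced middle part
and two split ends. In characteristic zero we then treat powers of a general
linear form $\ell$. We show that $\ell^2$ has maximal rank on every almost
complete intersection, and that $\ell^3$ has maximal rank on every complete
intersection. In both statements the number of generators is optimal.
\end{abstract}

\maketitle

Mathematical Subject Classification (2020): primary: 13E10, 14J60,
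secondary: 13C40, 13D02, 32L25.

Keywords: syzygy bundle, Harder-Narasimhan filtration, generic splitting
type, Weak and Strong Lefschetz property, complete intersection, almost
complete intersection, Ward transform.

\section{Introduction}

Let $K$ be an algebraically closed field and let $R:=K[X,Y,Z]$. We fix
forms $f_1,\ldots,f_n$ of degrees $d_1,\ldots,d_n$ which generate an
$R_+$-primary ideal, and we put $A:=R/(f_1,\ldots,f_n)$. Their
\emph{syzygy bundle} $\shS=\Syz(f_1,\ldots,f_n)$ is defined by the exact
sequence
$$0\lto\shS\lto\bigoplus_{i=1}^n\O_{\PP^2}(-d_i)\lto\O_{\PP^2}\lto0 .$$
For a general linear form $\ell$ we say that $\ell^k$ has \emph{maximal
rank} on $A$ if each map $\ell^k:A_{m-k}\to A_m$ is injective or
surjective. The case $k=1$ is the \emph{Weak Lefschetz property} (WLP), and
the \emph{Strong Lefschetz property} asks for maximal rank for all $k$.

Brenner and Kaid proved in characteristic zero that, for $\shS$ semistable,
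$A$ has WLP exactly when $\shS$ restricts to
$\O_L(a+1)^s\oplus\O_L(a)^{n-1-s}$ on a generic line $L$
\cite[Theorem 2.2]{BK}. They treated non semistable bundles separately for
$n\leq4$, where WLP always holds \cite[Corollary 2.4, Theorem 3.3]{BK}. This
includes a new proof of the theorem of Harima, Migliore, Nagel and Watanabe
that complete intersections ($n=3$) have WLP \cite{HMNW}. The method has
since been applied to powers of linear forms \cite{SS}, to monomial almost
complete intersections \cite{CN} and to arbitrary bundles of rank two
\cite{FFP}.

Our first aim is a criterion which is valid for every ideal and in every
characteristic. We show in Theorem \ref{main} that $A$ has WLP if and only
if there are an integer $a$ and terms $\shF\subseteq\shG$ of the
Harder-Narasimhan filtration of $\shS$ with the following properties: only
the twists $a+1$ and $a$ occur in $\shG/\shF$ on a generic line, $\shF$ is
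a sum of line bundles of larger degrees, and $(\shS/\shG)^{**}$ is a sum of
line bundles of smaller degrees. The criterion of Brenner and Kaid is the
case $\shF=0$, $\shG=\shS$. In Corollary \ref{five} we recover their
results for $n\leq4$ and settle the non semistable case for $n=5$. Example
\ref{sametype} shows that the Harder-Narasimhan slopes and the generic
splitting type alone do not decide WLP.

Our second aim is to pass from $\ell$ to its powers, in characteristic
zero. Marangone \cite{Mar} proved that $\ell^2$ has maximal rank on every
complete intersection, using Hulek's jumping lines of the second kind
\cite{Hu}. For almost complete intersections ($n=4$) this was known for
powers of general linear forms \cite{MMN}. We prove it for all almost
complete intersections in Theorem \ref{square}, although these may fail WLP
\cite[Example 3.1]{BK}. In Theorem \ref{cube} we prove that $\ell^3$ has
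maximal rank on every complete intersection. This is the hardest result of
the paper. In the critical degree a kernel of $\ell^3$ forces a certain
connection on the dual plane to have nilpotent curvature, and we exclude
this by a global study of its poles. The Strong Lefschetz property of
complete intersections would require all exponents $k\geq4$ as well, and
we do not prove it.

\section{The Harder-Narasimhan filtration and the Weak Lefschetz property}

In this section the characteristic is arbitrary. Let $\shE$ be a vector
bundle on $\PP^2$. We write $\shE_L\cong\bigoplus_i\O_L(a_i)$ with
$a_1\geq a_2\geq\ldots$ for its restriction to a generic line
$L=V_+(\ell)$, and we call the $a_i$ the \emph{twists} of $\shE$. The same
words apply to torsion-free sheaves, which are locally free near a generic
line. A bundle \emph{splits} if it is a (possibly empty) sum of line bundles.

We denote by $\shE^{\geq t}$ the term of the Harder-Narasimhan filtration
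(HN-filtration) which collects the quotients of slope $\geq t$. It is the
unique saturated subsheaf $\shF$ such that all nonzero torsion-free
quotients of $\shF$ have slope $\geq t$ and all nonzero subsheaves of
$\shE/\shF$ have slope $<t$. Saturated subsheaves of $\shE$ are reflexive,
and hence locally free.

We have $A_m=H^1(\shS(m))$ for all $m$ \cite[Proposition 2.1]{BK}. So we
have to study the maps
\begin{equation}\label{mult}
\ell^k:H^1(\shE(-k))\lto H^1(\shE).
\end{equation}
Put $kL:=V_+(\ell^k)$. The sequence
$0\to\shE(-k)\to\shE\to\shE|_{kL}\to0$ and Serre duality give the following
two facts, which we use throughout.
\begin{itemize}
\item The map \eqref{mult} is injective if and only if
$H^0(\shE)\to H^0(\shE|_{kL})$ is onto.
\item The map \eqref{mult} is surjective if and only if the corresponding
map for $\shE^*(k-3)$ is injective.
\end{itemize}

We first look at a single degree.

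\begin{proposition}\label{onedegree}
The map $\ell:H^1(\shE(-1))\to H^1(\shE)$ is injective for general $\ell$
if and only if $\shF:=\shE^{\geq0}$ satisfies
$$\shF_L=\bigoplus_{a_i\geq0}\O_L(a_i)\qquad\text{and}\qquad
H^1(\shF(j))=0\ \text{ for all }j\geq-1 .$$
\end{proposition}

\begin{proof}
If the conditions hold, then $H^0(\shF)$ maps onto
$H^0(\shF_L)=H^0(\shE_L)$, which gives the injectivity.

Conversely, suppose that $H^0(\shE)\to H^0(\shE_L)$ is onto. Let $\shF'$ be
the saturation of the subsheaf of $\shE$ generated by the global sections.
For generic $L$ the image of $H^0(\shE)\otimes\O_L\to\shE_L$ is the
subbundle $\bigoplus_{a_i\geq0}\O_L(a_i)$. At the generic point of $L$ it
agrees with the subbundle $\shF'_L$, so the two are equal. Hence the twists
of $\shF'$ are $\geq0$ and those of $\shE/\shF'$ are $<0$. As degrees can
be computed on a generic line, it follows that $\shF'=\shF$.

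Now $H^0(\shF)=H^0(\shE)$ maps onto $H^0(\shF_L)$, and
$R_j\cdot H^0(\shF_L)=H^0(\shF_L(j))$ for $j\geq0$. Therefore
$\ell:H^1(\shF(j-1))\to H^1(\shF(j))$ is injective for all $j\geq0$. These
groups vanish for $j\gg0$, so all of them vanish.
\end{proof}

\begin{proposition}\label{range}
Let $t\in\ZZ$. The maps $\ell:H^1(\shE(m-1))\to H^1(\shE(m))$ are injective
for general $\ell$ and all $m\leq-t$ if and only if
$\shE^{\geq t}\cong\bigoplus_{a_i\geq t}\O_{\PP^2}(a_i)$.
\end{proposition}

\begin{proof}
We may assume $t=0$. Put $\shF=\shE^{\geq0}$. Either condition implies
$\shF_L=\bigoplus_{a_i\geq0}\O_L(a_i)$, the first one by Proposition
\ref{onedegree}. For $m\leq0$ we then have $H^0(\shF(m))=H^0(\shE(m))$ and
$H^0(\shF_L(m))=H^0(\shE_L(m))$. So in these degrees the injectivity for
$\shE$ is equivalent to the injectivity for $\shF$. The latter is trivial
if $\shF$ splits. Conversely, together with Proposition \ref{onedegree} it
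gives $H^1(\shF(j))=0$ for all $j\in\ZZ$. Then $\shF$ splits by Horrocks'
criterion \cite{Ho}, and its summands can be read off on $L$.
\end{proof}

We come to the criterion for an arbitrary ideal.

\begin{theorem}\label{main}
Let $f_1,\ldots,f_n$ be forms which generate an $R_+$-primary ideal, and
let $a_1\geq\ldots\geq a_{n-1}$ be the twists of
$\shS=\Syz(f_1,\ldots,f_n)$. The following are equivalent.
\begin{enumerate}
\item $A=R/(f_1,\ldots,f_n)$ has the Weak Lefschetz property.
\item There is an integer $a$ such that
$$\shS^{\geq a+2}\cong\bigoplus_{a_i\geq a+2}\O_{\PP^2}(a_i)
\quad\text{and}\quad
(\shS^*)^{\geq1-a}\cong\bigoplus_{a_i\leq a-1}\O_{\PP^2}(-a_i).$$
\item There are an integer $a$ and saturated subsheaves
$\shF\subseteq\shG\subseteq\shS$ such that $\shF$ splits with twists
$\geq a+2$, the twists of $\shG/\shF$ lie in $\{a,a+1\}$, and
$(\shS/\shG)^{**}$ splits with twists $\leq a-1$.
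\end{enumerate}
The sheaves in {\rm(3)} are necessarily $\shF=\shS^{\geq a+2}$ and
$\shG=\shS^{\geq a}$.
\end{theorem}

\begin{proof}
If $A/\ell A$ vanishes in some positive degree, then it vanishes in all
higher degrees. So (1) holds if and only if, for some integer $a$, the map
$\ell:A_{m-1}\to A_m$ is injective for $m\leq-a-2$ and surjective for
$m\geq-a-1$. By Serre duality the second condition means that
$H^1(\shS^*(j-1))\to H^1(\shS^*(j))$ is injective for $j=-m-2\leq a-1$.
Proposition \ref{range}, applied to $\shS$ and to $\shS^*$, now shows that
(1) and (2) are equivalent.

Assume (2). Let $\shF=\shS^{\geq a+2}$ and let $\shG$ be the kernel of
$\shS\to((\shS^*)^{\geq1-a})^*$. This map is onto outside a finite set, so
its target is $(\shS/\shG)^{**}$. On a generic line, $\shF_L$ and $\shG_L$
are the sums of the summands of $\shS_L$ of degree $\geq a+2$ and $\geq a$
respectively. Since $\shG$ is saturated, we get $\shF\subseteq\shG$, and
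(3) follows.

Assume (3). The twists decrease from each of the three layers to the next,
so the filtration splits on a generic line. Thus $\shF$ carries exactly the
twists $a_i\geq a+2$ and $\shS/\shG$ carries exactly the twists
$a_i\leq a-1$. Computing degrees on a generic line we find
$\shF=\shS^{\geq a+2}$, $\shG=\shS^{\geq a}$ and
$(\shS/\shG)^*=(\shS^*)^{\geq1-a}$. This gives (2).
\end{proof}

\begin{remark}
The bundle $\shS$ never splits, because $A\neq0$. If it is semistable, then
(3) therefore forces $\shF=0$ and $\shG=\shS$, and we get back
\cite[Theorem 2.2]{BK}. In general, WLP implies that all non-integral
HN-slopes of $\shS$ have the same integer part.
\end{remark}

\begin{corollary}\label{five}
Let $K$ have characteristic zero, let $n\leq5$ and suppose that $\shS$ is
not semistable. Then $A$ fails WLP exactly in the following two cases, both
of which require $n=5$.
\begin{enumerate}
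\item[(a)] Some HN-quotient has rank three and twists $c+1,c,c-1$.
\item[(b)] The HN-filtration has a term $\shH$ of rank two such that
neither $\shH$ nor $(\shS/\shH)^{**}$ splits, and no interval $[a,a+1]$ with
$a\in\ZZ$ contains both the smallest HN-slope $\mu$ of $\shH$ and the
largest HN-slope $\mu'$ of $\shS/\shH$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (a). The remaining quotient has rank one, so the HN-filtration splits
on $L$, and $c+1,c,c-1$ occur among the twists of $\shS$. Hence the quotient
of rank three cannot belong to the middle layer in Theorem \ref{main}(3).
It cannot belong to a split layer either, so WLP fails.

Now exclude (a). By the Grauert-M\"ulich Theorem \cite[II.2.1]{OSS},
consecutive twists of a semistable sheaf differ by at most one. So an
HN-quotient with slope in $[a,a+1]$ has only the twists $a,a+1$, and this
property passes to extensions. Let $\shF$ collect the HN-quotients of slope
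$>a+1$ and put $\shG=\shS^{\geq a}$. Then WLP holds if and only if $\shF$
and $(\shS/\shG)^{**}$ split for some $a$. Splitting is automatic in rank
at most one.

If there is no term of rank two, then exactly one quotient has rank $>1$,
and we choose $[a,a+1]$ to contain its slope. So let $\shH$ be a term of
rank two. If $\shH$ splits, we choose $[a,a+1]\ni\mu'$. If
$(\shS/\shH)^{**}$ splits, we choose $[a,a+1]\ni\mu$. If one interval
contains both $\mu$ and $\mu'$, we choose that one. In each case $\shF$ and
$(\shS/\shG)^{**}$ split. In case (b), for every $a$ we have
$\shH\subseteq\shF$ or $\shG\subseteq\shH$, and accordingly $\shF$ or
$(\shS/\shG)^{**}$ does not split.
\end{proof}

\begin{example}\label{sametype}
Consider the ideals
$$I=(X^2,XY,XZ^3,Y^5,Z^7)\quad\text{and}\quad I'=(X^2,XY,Y^3,XZ^5,Z^7).$$
In both cases the syzygy sheaves of the first $2,3,4,5$ generators have the
degrees $-3,-7,-13,-20$. So they form the HN-filtration, and both the slopes
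and the twists are $-3,-4,-6,-7$. For $I'$ the term of rank two is
$\Syz(X^2,XY,Y^3)\cong\O_{\PP^2}(-3)\oplus\O_{\PP^2}(-4)$, so $R/I'$ has
WLP. For $I$ it is $\Syz(X,Y,Z^3)(-1)$, with quotient $\Syz(X,Y^5,Z^7)$.
Neither bundle splits, so $R/I$ fails WLP. Explicitly, $XZ^2$ lies in the
socle of $R/I$, and the components of degree $3$ and $4$ both have
dimension $5$.
\end{example}

\section{Almost complete intersections}

From now on $K$ has characteristic zero. A bundle is defined over a finitely
generated field, and the generic rank of \eqref{mult} is invariant under
field extensions. So we may take $K=\CC$ in all proofs.

We need to differentiate a section on $kL$ with respect to the line. Let
$\Pd$ be the dual plane. For $p\in\PP^2$ let $\check p\subset\Pd$ be the
line which parametrizes the lines through $p$. On an affine chart of $\Pd$
we write $\ell=xX+yY+Z$. Let $U$ be a dense Zariski open subset of this
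chart. We pull $\shE$ back to $\{\ell^k=0\}\subset\PP^2\times U$ and denote
its direct image on $U$ by $\shW_k$. After shrinking $U$, the sheaves
$\shW_1,\shW_2,\shW_3$ are vector bundles with fibers $H^0(\shE|_{kL})$.

The derivations $\partial_x,\partial_y$ act on the pull-back of $\shE$ to
$\PP^2\times U$, and they map multiples of $\ell^k$ to multiples of
$\ell^{k-1}$. Hence they induce commuting operators
$$\partial_x,\partial_y:\shW_k\lto\shW_{k-1},$$
which satisfy the Leibniz rule and are compatible with restriction. A local
section $s$ of $\shW_1$ can be evaluated at $p$. This gives a function
$s(p)$ on an open part of $\check p$, with values in the fixed fiber
$\shE(p)$. If $s$ is the restriction of a section $\sigma$ of $\shW_2$, and
if $\partial$ is tangent to $\check p$, then by construction
\begin{equation}\label{eval}
(\partial\sigma)(p)=\partial(s(p)).
\end{equation}

We also use the descent step from the proof of the Grauert-M\"ulich Theorem.
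\begin{enumerate}
\item[(D)] \emph{Let $s\neq0$ be a rational section of $\shW_1$ such that
$s(p)$ has constant direction on $\check p$ for general $p$. Then $\shE$ has
a saturated invertible subsheaf whose restriction to a generic line contains
$s$.}
\end{enumerate}
Indeed, these directions define a line in the generic fiber of $\shE$, and
we take the corresponding saturated subsheaf.

For stable bundles of rank two the next statement goes back to Hulek
\cite{Hu}.

\begin{proposition}\label{onetwist}
Suppose that at most one twist of $\shE$ is nonnegative. Then
$H^0(\shE)\to H^0(\shE|_{kL})$ is onto for generic $L$ and every $k\geq2$.
\end{proposition}

\begin{proof}
The sheaf $\shE|_{kL}$ has a filtration with quotients $\shE_L(-j)$,
$0\leq j<k$. So there is nothing to prove if $a_1<0$. Let $a_1\geq0$. It
suffices to find a saturated subsheaf $\O_{\PP^2}(a_1)\subseteq\shE$. Its
quotient then has negative twists, so that
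$H^0(\shE|_{kL})=H^0(\O_{kL}(a_1))$, and these sections lift.

If $a_1\geq1$, then $a_1-a_2\geq2$. By \cite[Theorem II.2.1.4]{OSS}, the
summands above a gap of size at least two in the generic splitting type come
from a subsheaf of $\shE$, and we are done.

If $a_1=0$, then
$H^0(\shE|_{kL})\subseteq H^0(\shE|_{2L})\subseteq H^0(\shE_L)\cong\CC$.
We may therefore assume that $\shW_2\to\shW_1$ is an isomorphism of line
bundles. Let $\sigma\mapsto s$ be local generators. Then $\partial_x\sigma$
and $\partial_y\sigma$ are multiples of $s$, so $s(p)$ has constant
direction by \eqref{eval}. Now (D) gives the required subsheaf.
\end{proof}

\begin{theorem}\label{square}
Let $\shE$ be a vector bundle of rank at most three on $\PP^2$. Then
$\ell^2$ has maximal rank on $\bigoplus_mH^1(\shE(m))$. In particular,
$\ell^2$ has maximal rank on every Artinian almost complete intersection
$R/(f_1,f_2,f_3,f_4)$.
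\end{theorem}

\begin{proof}
After twisting it suffices to treat \eqref{mult} with $k=2$. The twists of
$\shE^*(-1)$ are $-1-a_i$, and exactly one of the numbers $a_i$ and
$-1-a_i$ is nonnegative. So Proposition \ref{onetwist} applies to $\shE$ or
to $\shE^*(-1)$. In the first case \eqref{mult} is injective, and in the
second it is surjective.
\end{proof}

\begin{examples}\label{sharp}
Five generators are too many, for every $k\geq1$. For the ideal
$(X^2,XY,XZ,Y^{k+2},Z^{k+2})$ the map $\ell^k:A_1\to A_{k+1}$ kills $X$,
although $\dim A_1=3\leq k+2=\dim A_{k+1}$.

For four generators, the exponent $2$ is the only one for which Theorem
\ref{square} holds. For $k=1$ see \cite[Example 3.1]{BK}. For $k\geq3$ take
the ideal $(X^k,Y^k,Z^k,(X+Y+Z)^k)$, which belongs to the family studied in
\cite{MM2}. By apolarity \cite{EI}, $A_{2k-2}$ is dual to the space of forms
of degree $2k-2$ with multiplicity $\geq k-1$ at four general points. By
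B\'ezout's theorem this is the $(k-1)$st symmetric power of the pencil of
conics through these points. So $\dim A_{2k-2}=k\leq\binom k2=\dim A_{k-2}$.
The cokernel of $\ell^k:A_{k-2}\to A_{2k-2}$ is dual to the subspace of
forms which also have multiplicity $\geq k-1$ at a fifth point. This
subspace contains a power of the conic through the five points, so the map
does not have maximal rank.
\end{examples}

\section{Complete intersections}

Proposition \ref{onetwist} leaves one case open for the cube of a linear
form on a bundle of rank two. We fix a bundle $\shE$ with
$\shE_L\cong\O_L^2$ on the generic line, together with an isomorphism
$\bigwedge^2\shE\cong\O_{\PP^2}$.

Since $\O_L(-1)$ has no cohomology, $\shW_2\to\shW_1$ is an isomorphism. So
the operators $\partial_x,\partial_y$ define a connection $\nabla$ on
$\shW:=\shW_1$. This is the Ward transform of $\shE$, a standard
construction in twistor theory (cf. \cite{Wa}, \cite{HM}), where the
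relation between curvature and infinitesimal neighborhoods is also
familiar. By \eqref{eval}, evaluation at $p$ identifies $(\shW,\nabla)$
along $\check p\cap U$ with the trivial connection on $\shE(p)$. In
particular, $\nabla$ does not depend on the chart and preserves the wedge
product. If a section $s$ of $\shW$ lifts to a section $\sigma$ of
$\shW_3$, then
\begin{equation}\label{curv}
\nabla_x\nabla_ys=\partial_x\partial_y\sigma=\nabla_y\nabla_xs,
\end{equation}
so $s$ is killed by the curvature $\nabla^2$. Our main task is to prove the
following statement.

\begin{proposition}\label{key}
Suppose that $\nabla^2\neq0$, and let $s$ be a rational section of $\shW$
with $\nabla^2s=0$. Then $s\wedge\nabla s=0$.
\end{proposition}

We assume that the rational $1$-form $\omega:=s\wedge\nabla s$ is nonzero
and derive a contradiction from three lemmas. Choose a rational section $s'$
with $s\wedge s'=1$. The curvature has trace zero, so
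$\nabla^2s'=\varphi\,s$ with a rational $2$-form $\varphi\neq0$. Replacing
$s$ by $\gamma s$ multiplies $\omega$ by $\gamma^2$ and $\varphi$ by
$\gamma^{-2}$. Hence
$$T:=\varphi\otimes\omega$$
is a nonzero rational section of $\Omega^2_{\Pd}\otimes\Omega^1_{\Pd}$ which
is independent of these choices, even of local analytic ones. In any affine
coordinates $x,y$ on $\Pd$ we write $T=(dy\wedge dx)\otimes\theta$.

We shrink $U$ so that $s,s'$ is a frame and $\omega$ has no zeros on $U$.
The form $\omega$ defines a foliation of $\Pd$ with finitely many singular
points. Near every other point there is a \emph{first integral}, that is, a
holomorphic function $\tau$ with $d\tau$ nowhere zero and
$\omega\wedge d\tau=0$. We call a line $\check p$ \emph{admissible} if it
meets $U$ and is not invariant under the foliation. On such a line the ratio
$f_p$ of the two coordinates of $s(p)$ is a nonconstant rational function.
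We denote by $\{f,\tau\}=f'''/f'-\frac32(f''/f')^2$ the Schwarzian
derivative of $f$ with respect to $\tau$.

If $\omega(\partial_y)\neq0$, then the functions $f_p$ on the lines
$x=\mathrm{const}$ fit together to a function
\begin{equation}\label{f}
f\in\CC(x,y)\quad\text{with}\quad\partial_yf\neq0.
\end{equation}
Indeed, the corresponding points $p$ move on a line in $\PP^2$, and we take
coordinates with respect to a rational frame of $\shE$ on this line.

\begin{lemma}\label{normal}
On the domain of a first integral $\tau$ there is a meromorphic function $u$
such that $T=(du\wedge d\tau)\otimes d\tau$, and such that
$\{f_p,\tau\}=-2u$ on every admissible line $\check p$.
\end{lemma}

\begin{proof}
We work first near a point of $U$. After rescaling $s$ and $s'$ we have
$\omega=d\tau$, so that $\nabla s=\alpha s+d\tau\,s'$ and
$\nabla s'=\beta s-\alpha s'$. The coefficient of $s'$ in $\nabla^2s=0$
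gives $\alpha\wedge d\tau=0$. By adding a multiple of $s$ to $s'$ we
therefore achieve $\alpha=0$. Then the coefficient of $s$ gives
$\beta\wedge d\tau=0$. Thus
$$\nabla s=d\tau\,s',\qquad\nabla s'=u\,d\tau\,s,\qquad
\nabla^2s'=(du\wedge d\tau)\,s$$
for some function $u$. On $\check p$ both coordinates of $s(p)$ solve
$d^2\psi/d\tau^2=u\psi$, so their ratio satisfies $\{f_p,\tau\}=-2u$.
Applied to the function \eqref{f}, this formula shows that the local
functions $u$ glue and extend meromorphically to the whole domain of $\tau$.
\end{proof}

The rationality of $f_p$ restricts the poles of $u$, by the classical
condition for the absence of logarithms in the method of Frobenius. Consider
a point of an admissible line at which $\tau$ vanishes and is a local
coordinate on the line. After a M\"obius transformation, $f_p$ is $\tau^e$
times a unit, with $e\geq1$. The solution $\psi=(df_p/d\tau)^{-1/2}$ of
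$\psi''=u\psi$ is then a constant multiple of
$\tau^{(1-e)/2}\sum_{i\geq0}c_i\tau^i$ with $c_0=1$. Therefore we have on
the line
\begin{equation}\label{frob1}
\tau^2u=\sum_{r\geq0}q_r\tau^r,\qquad q_0=\frac{e^2-1}4,
\end{equation}
and $i(i-e)c_i=\sum_{r=1}^iq_rc_{i-r}$ for $i\geq1$. We solve for
$c_1,\ldots,c_{e-1}$ and then put $i=e$. This yields
\begin{equation}\label{frob2}
q_e=\Phi_e(q_1,\ldots,q_{e-1}).
\end{equation}
Here the polynomial $\Phi_e$ depends only on $e$, and each of its monomials
is a product of at least two factors $q_r$ whose indices add up to $e$. In
particular $\Phi_1=0$.

\begin{lemma}\label{poles}
Every irreducible curve $J$ along which $T$ has a pole is a line. In any
affine coordinates with $J=\{x=0\}$ we have
$\theta=\theta_1\,dx/x+\theta_2\,dy$, where $\theta_1,\theta_2$ are regular
at the generic point of $J$ and $\rho:=\theta_1|_J\neq0$. Moreover, there
are an integer $e\geq3$ and a polynomial $P(y)\neq0$ of degree at most $e-3$
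such that
\begin{equation}\label{residue}
e\,\frac{\theta_2|_J}{\rho}=\frac{\rho'}{\rho}-\frac{P'}{P}.
\end{equation}
\end{lemma}

\begin{proof}
We work near a general point of $J$, with a first integral $\tau$ which
vanishes there. All but finitely many lines through this point are
admissible. By Lemma \ref{normal}, $u$ has a pole along $J$.

Suppose that $J$ is not invariant under the foliation. Then there are local
coordinates $\tau,w$ with $J=\{w=0\}$, and $u$ is a unit times $w^{-r}$ with
$r\geq1$. The case $r>2$ contradicts \eqref{frob1}. If $r=1$, then $e=1$ and
$q_1\neq0$, which contradicts \eqref{frob2}. If $r=2$, then $q_0$ is a
nonzero constant times $(d\tau/dw)^2$, evaluated in the direction of the
line. It takes uncountably many values as the line turns, which again
contradicts \eqref{frob1}.

So $J=\{\tau=0\}$ locally. Choose affine coordinates such that $\tau,y$ are
local coordinates. Applying \eqref{frob1} to the lines $y=\mathrm{const}$
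we get
$$u=\sum_{j\geq-2}u_j(y)\tau^j,$$
where $u_{-2}$ takes only countably many values and hence is a constant
$(e^2-1)/4$. Thus the same $e$ belongs to all admissible lines transversal
to $J$. We obtain
\begin{equation}\label{Tpole}
T=\bigl(u_{-1}'(y)+O(\tau)\bigr)\,(dy\wedge d\tau)\otimes\frac{d\tau}\tau .
\end{equation}
So the pole of $T$ is simple, and $u_{-1}'\neq0$ at our general point, for
every such choice of coordinates. Since $q_1=u_{-1}$ is not identically
zero, \eqref{frob2} gives $e\geq2$.

Suppose that $J$ is not a line. Then our point is not a flex. We may take it
as the origin and assume
$\tau=x+\sum_{i+j\geq2}\tau_{ij}x^iy^j$ with $\kappa:=-\tau_{02}\neq0$. On
the line $y=\lambda x$ we put $z=\lambda^2\tau$ and $\eta=\lambda y$. Then
$$z=\eta+\sum_{i+j\geq2}\tau_{ij}\lambda^{2-2i-j}\eta^{i+j}
=\eta-\kappa\eta^2+O(\lambda^{-1}).$$
Hence $\eta$ is a power series in $z$ over $\CC[\lambda^{-1}]$. Modulo
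$\lambda^{-1}$ it equals $\eta_0=(1-\sqrt{1-4\kappa z})/(2\kappa)$, in which
every $z^r$ with $r\geq1$ has a nonzero coefficient. On the line we get
$$\tau^2u=u_{-2}+\lambda^{-2}u_{-1}(0)\,z
+\lambda^{-3}u_{-1}'(0)\,z\eta_0+O(\lambda^{-4}).$$
Now $q_r$ is $\lambda^{2r}$ times the coefficient of $z^r$. As a Laurent
polynomial in $\lambda$ it has degree at most $2r-2$ for $r\geq1$, and $q_e$
has degree exactly $2e-3$. But the right hand side of \eqref{frob2} has
degree at most $2e-4$. This is a contradiction.

So $J$ is a line, say $\{x=0\}$. Write $\tau=x\,\tilde v(x,y)$ with a unit
$\tilde v$, and put $v(y)=\tilde v(0,y)$. On the line $y=y_0+\lambda x$ we
now put $z=\lambda\tau$. Then
$$z=(y-y_0)v(y)+O(\lambda^{-1}),\qquad
\tau^2u=u_{-2}+\lambda^{-1}z\,u_{-1}(y)+O(\lambda^{-2}).$$
Hence $q_r$ has degree at most $r-1$ in $\lambda$ for $r\geq1$, and the right
hand side of \eqref{frob2} has degree at most $e-2$. So the coefficient of
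$\lambda^{e-1}$ in $q_e$ vanishes. This is the coefficient of $z^{e-1}$ in
$u_{-1}(y)$, where $y$ is determined by $z=(y-y_0)v(y)$. By Lagrange's
inversion formula it equals
$$\frac1{(e-1)!}\,\frac{d^{e-2}}{dy^{e-2}}\bigl(u_{-1}'v^{1-e}\bigr)(y_0).$$
As $y_0$ varies in an open set, $P:=u_{-1}'v^{1-e}$ is a polynomial of
degree at most $e-3$. It is nonzero, so $e\geq3$.

Finally we substitute $d\tau/\tau=dx/x+d\tilde v/\tilde v$ and
$dy\wedge d\tau=\tau_x\,dy\wedge dx$ into \eqref{Tpole}. This shows that
$\theta$ has the stated form, with $\rho=u_{-1}'v=v^eP$ and
$\theta_2|_J=\rho\,v'/v$. So \eqref{residue} holds on an open subset of $J$,
and hence as an identity of rational functions.
\end{proof}

For a rational function in $x,y$ we denote by $\ord$ its order at the origin,
that is, the multiplicity of the numerator minus that of the denominator.
This is a valuation, and a partial derivative lowers it by at most one.

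\begin{lemma}\label{order}
In any affine coordinates, the coefficients of $dx$ and $dy$ in $\theta$
have order at least $-3$.
\end{lemma}

\begin{proof}
After interchanging $x$ and $y$ if necessary, $\omega$ is a multiple of
$dy-g\,dx$, where $g$ is a rational function with $\ord g\geq0$. Let $f$ be
the function \eqref{f}, and put $\Sigma=\{f,y\}$ and
$D=\partial_x+g\partial_y$. We claim that
\begin{equation}\label{formula}
2\theta=(D\Sigma+2g_y\Sigma+g_{yyy})\,(dy-g\,dx).
\end{equation}
It suffices to check this near a general point. There we have $D\tau=0$ and
$d\tau=\tau_y(dy-g\,dx)$, so Lemma \ref{normal} gives
$\theta=-\tau_y^2(Du)(dy-g\,dx)$. The chain rule for the Schwarzian gives
\begin{equation}\label{chain}
\Sigma=-2u\tau_y^2+\{\tau,y\}.
\end{equation}
Put $\nu=\tau_{yy}/\tau_y$, so that $\{\tau,y\}=\nu_y-\nu^2/2$.
Differentiating $D\tau=0$ repeatedly with respect to $y$ we find
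$$D\tau_y=-g_y\tau_y,\qquad D\nu=-g_{yy}-g_y\nu,\qquad
D\nu_y=-g_{yyy}-g_{yy}\nu-2g_y\nu_y .$$
Hence the operator $D+2g_y$ sends $u\tau_y^2$ to $\tau_y^2Du$ and
$\{\tau,y\}$ to $-g_{yyy}$. Applying it to \eqref{chain} proves
\eqref{formula}.

It remains to show that $\ord\Sigma\geq-2$. Put $z=y/x$. On
$\CC(x,y)=\CC(x)(z)$ the valuation $\ord$ is the Gauss extension of the
$x$-adic valuation, with residue field $\CC(z)$. Write $f=N_1/N_2$ with
$N_1,N_2\in\CC(x)[z]$. These polynomials span a plane over $\CC(x)$. The
intersection of this plane with $\CC[x]_{(x)}[z]$ is a saturated free
submodule of rank two, so a basis of it remains linearly independent modulo
$x$. Passing to such a basis changes $f$ by a M\"obius transformation over
$\CC(x)$, which does not affect $\Sigma$. So we may assume that $f$ is a
unit whose residue class in $\CC(z)$ is not constant. The derivation
$\partial_z$ preserves the valuation ring and commutes with reduction. Hence
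$\partial_zf$ is a unit and $\ord\{f,z\}\geq0$. Since
$\Sigma=x^{-2}\{f,z\}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The bundle $\Omega^2_{\Pd}\otimes\Omega^1_{\Pd}$ has no nonzero global
sections, so $T$ has a pole along some line $J_0$. By Lemma \ref{poles} this
pole is logarithmic. Its residue $\rho\,(dy\wedge dx)$ is a nonzero rational
section of the line bundle $\Omega^2_{\Pd}|_{J_0}\cong\O_{J_0}(-3)$, so the
residue has a pole at some point of $J_0$. We choose affine coordinates with
this point as the origin.

Let $h$ be the product of the linear equations of the polar lines of $T$
through the origin. Then $h\theta$ is regular at the origin, and its Taylor
series gives an expansion of $\theta$ into homogeneous parts. Let $\theta^0$
be the lowest nonzero part, and let $d$ be the degree of its coefficients.
In linear coordinates with $J_0=\{x=0\}$, the function $\rho$ has order at
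least $d+1$ at $y=0$. Hence $d+1<0$.

We contract $\theta$ with the Euler field $x\partial_x+y\partial_y$. By
Lemma \ref{poles} the result has no pole along any curve through the origin,
so it is regular at the origin. Its part of degree $d+1$ therefore vanishes.
This means that
$$\theta^0=G\cdot(y\,dx-x\,dy),$$
where $G\neq0$ is homogeneous of degree $d-1$ and $hG$ is a polynomial.
Having negative degree, $G$ has a simple pole along one of the polar lines,
say $J$. After a linear change of coordinates we have $J=\{x=0\}$ and
$(xG)|_J=cy^d$ with $c\neq0$. With the notation of Lemma \ref{poles} for
this line we get
$$\rho=cy^{d+1}+\text{higher terms},\qquad
\theta_2|_J=-cy^d+\text{higher terms}.$$
Comparing the residues at $y=0$ in \eqref{residue} gives
$-e=d+1-\ord_{y=0}P$. Since $\deg P\leq e-3$, it follows that $d\leq-4$.
But $d\geq-3$ by Lemma \ref{order}. This contradiction shows that
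$\omega=0$.
\end{proof}

\begin{theorem}\label{cube}
Let $\shE$ be any vector bundle of rank two on $\PP^2$. Then $\ell^3$ has
maximal rank on $\bigoplus_mH^1(\shE(m))$. In particular, $\ell^3$ has
maximal rank on every Artinian complete intersection $R/(f_1,f_2,f_3)$.
\end{theorem}

\begin{proof}
After twisting it suffices to treat \eqref{mult} with $k=3$. By duality we
may replace $\shE$ by $\shE^*$, so we assume $\deg\shE\leq0$. We show that
$H^0(\shE)\to H^0(\shE|_{3L})$ is onto. If $a_2<0$, this is Proposition
\ref{onetwist}. Otherwise $a_1=a_2=0$, and we have the connection $\nabla$.
Note that $H^0(\shE|_{3L})\to H^0(\shE_L)$ is injective in this case.

Suppose first that $\nabla$ is flat. Given $L\in U$, choose a small ball
$B\subset U$ around it. Every element of $H^0(\shE_L)$ extends to a
horizontal section $s$ of $\shW$ on $B$. The sets $\check p\cap B$ are
convex, so $s(p)$ is constant on them. Thus $s$ defines a holomorphic
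section of $\shE$ on the union of the lines in $B$, which is a neighborhood
of $L$. Its restriction to $kL$ is algebraic, and it lifts to $\PP^2$ for
$k\gg0$ because $H^1(\shE(-k))=0$. So $H^0(\shE)$ maps onto $H^0(\shE_L)$,
and hence onto $H^0(\shE|_{3L})$.

Suppose now that $\nabla^2\neq0$. We may assume $\shW_3\neq0$. By
\eqref{curv} the subsheaf $\shW_3\subseteq\shW$ is killed by the curvature,
so it has rank one. Let $s\neq0$ be a rational section of it. Proposition
\ref{key} gives $s\wedge\nabla s=0$, which means that $s(p)$ has constant
direction on $\check p$. By (D) we obtain an invertible subsheaf of $\shE$
which restricts to $\O_L\cdot s$ on a generic line. It has degree zero, so
it yields a global section of $\shE$. This section spans the
one-dimensional space $H^0(\shE|_{3L})$.
\end{proof}

For complete intersections in four variables WLP is open in general (cf.
\cite{BMMN}). Theorem \ref{cube} gives the following case, in which three of
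the generators are arbitrary.

\begin{corollary}
Every Artinian complete intersection $B=R[W]/(g_1,g_2,g_3,W^3)$ has the Weak
Lefschetz property.
\end{corollary}

\begin{proof}
Replace $W$ by $tW$ in the $g_i$. This gives complete intersections $B_t$
with the same Hilbert function, and $B_t\cong B$ for $t\neq0$. By
semicontinuity it suffices to treat $B_0=A[W]/(W^3)$, where $A=B/WB$ is a
complete intersection in three variables. By Theorem \ref{cube}, the algebra
$B_0/(W-\ell)\cong A/\ell^3A$ has in degree $m$ the dimension
$$\max(0,\dim A_m-\dim A_{m-3})=\max(0,\dim(B_0)_m-\dim(B_0)_{m-1}).$$
So $W-\ell$ has maximal rank on $B_0$.
\end{proof}

\begin{remark}
Let $N(k)$ be the largest number $N$ such that $\ell^k$ has maximal rank on
every graded Artinian quotient of $R$ defined by at most $N$ forms. Migliore
and Mir\'o-Roig asked for $N(1)$ in \cite[Question 4.2]{MM1}, and Brenner
and Kaid showed that $N(1)=3$ \cite[Remark 3.2]{BK}. Theorems \ref{square}
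and \ref{cube} together with Examples \ref{sharp} give
$$N(2)=4,\qquad N(3)=3,\qquad N(k)\leq3\ \text{ for }k\geq4 .$$
Equality for all $k\geq4$ is equivalent to the Strong Lefschetz property of
all Artinian complete intersections in three variables, which we leave open.
\end{remark}

\end{document}
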